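\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\om}{\omega}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Riesz equilibrium on a ball:\\ a short proof of the shell conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Riesz equilibrium on the unit ball of $\R^d$, for
$\max(0,d-2)<s<d$, in external fields whose signed equilibrium measure has a
radially nondecreasing density relative to the unweighted equilibrium measure.
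For $d=1$, Dragnev, Orive, Saff and Wielonsky proved by iterated balayage that
the support consists of two symmetric intervals, and they described the density.
We give a short proof of their theorem which uses no balayage and no iteration:
if the theorem failed, two disjoint paths in a half-disk would have to cross.
The argument is the same in every dimension, so it also proves their shell
conjecture for the field of a repulsive point charge.
\end{abstract}

\section{Introduction}
For $0<s<d$, the Riesz potential and energy of a measure $\mu$ on $\R^d$ are
$$
U^\mu(x)=\int\frac{d\mu(y)}{|x-y|^s},\qquad I(\mu)=\int U^\mu\,d\mu .
$$
Given a conductor and an external field $Q$ on it, one looks for the probability
measure $\om_Q$ on the conductor that minimizes $I(\mu)+2\int Q\,d\mu$. The hard
part is usually to find its support $S_Q$.

Our conductor is the closure $\cB$ of the open unit ball $\B\subset\R^d$,
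$d\geq1$. Except in the last section, we assume that
$$
\max(0,d-2)<s<d,\qquad\text{and we put}\quad\alpha=d-s\in(0,2).
$$
The motivating field is that of a charge $\gamma>0$ at height $h$ above the
center,
\begin{equation}\label{point}
Q(x)=\frac{\gamma}{(|x|^2+h^2)^{s/2}} .
\end{equation}

Bilogliadov \cite{B} studied the support for convex radial fields, and solved
the problem for the nonconvex field \eqref{point} when $h$ is large. Dragnev,
Orive, Saff and Wielonsky \cite{DOSW2} found the value $\gamma_+$ of the charge
beyond which a hole opens at the center. Their \emph{shell conjecture}
\cite[Conjecture 3.5]{DOSW2} says that the support is then a shell
$$
K_r=\{x\in\R^d:\ r\leq|x|\leq1\}.
$$
Their main theorem \cite[Theorem 6.9]{DOSW2} establishes this for $d=1$, for a
whole class of fields, and also describes the density of $\om_Q$. We know of no
other proof, and the case $d\geq2$ is still listed as a conjecture in \cite{OW}.

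The proof in \cite{DOSW2} adapts the iterated balayage of Kuijlaars and Dragnev
\cite{KD}. It builds an infinite sequence of signed measures, corrects the mass
at each step, and passes to the limit. It relies on Wallin's regularity theorems
\cite{W}, on a theorem of de la Vall\'ee Poussin type, and on a monotonicity
property of balayage onto two intervals whose proof is one-dimensional. The
inner endpoints are treated with fractional derivatives.

We replace all of this by a direct argument on the minimizer. Suppose that the
support has a gap, or that the density fails to be monotone. We add a suitable
multiple of the unweighted equilibrium measure and extend the potential to a
half-space. The maximum principle then yields a path on which the potential lies
above a certain level and a path on which it lies below, with endpoints that
force the two paths to meet. The dimension plays no role.

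Several ingredients are borrowed. The extension is that of Molchanov and
Ostrovskii \cite{MO} and Caffarelli and Silvestre \cite{CS}. Planar topology has
been applied to its nodal domains, in order to count sign changes of
eigenfunctions, by Frank and Lenzmann \cite{FL} and by Frank, Lenzmann and
Silvestre \cite{FLS}; see also \cite{BK}. Those arguments are the model for
Proposition \ref{cross}. Comparing with multiples of the unweighted equilibrium
measure is an idea of \cite{KD,DOSW2}, and Lemma \ref{dens} is a weighted form of
a formula of Wallin \cite{W}. No result of \cite{DOSW2} is used in our proofs.

Section \ref{prelim} collects the classical facts that we need. The main result,
Theorem \ref{main}, is proved in Section \ref{shell}. Section \ref{charge} applies
it to the field \eqref{point}, and Section \ref{log} lists the changes needed for
the logarithmic kernel on a segment.

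\section{Preliminaries}\label{prelim}
Signed measures $\lambda=\lambda^+-\lambda^-$ are finite, and $\lambda'$ denotes a
density with respect to Lebesgue measure. The ball of center $x$ and radius $t$
is $B(x,t)$, and $|B(x,t)|$ is its volume. A radial function is also regarded as
a function of $r=|x|$.

The unweighted equilibrium measure $\om$ of $\cB$ satisfies
\begin{equation}\label{omega}
\om'(x)=c_1(1-|x|^2)^{-\alpha/2},\qquad U^\om=W\ \text{ on }\cB,
\end{equation}
with positive constants $c_1$ and $W$, see \cite[p.~163]{L}. An external field is
a lower semicontinuous function $Q:\cB\to(-\infty,\infty]$ that is finite on a set
of positive capacity. The minimizer $\om_Q$ exists, is unique, has finite energy,
and is characterized by Frostman's inequalities \cite[Theorem 2.1]{DOSW1}: for
some constant $F_Q$,
\begin{equation}\label{frost}
U^{\om_Q}+Q\geq F_Q\ \text{ q.e.\ on }\cB,\qquad
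U^{\om_Q}+Q\leq F_Q\ \text{ on }S_Q .
\end{equation}
A \emph{signed equilibrium measure} $\eta_{Q,K}$ of a compact set $K\subset\cB$ is
a signed measure on $K$, of total mass $1$ and finite energy, such that
$U^{\eta_{Q,K}}+Q$ is constant q.e.\ on $K$. There is at most one
\cite[Lemma 23]{BDS}.

We use three textbook facts.
\begin{itemize}
\item[(A)] \emph{Continuity principle} \cite[Theorem 1.7]{L}. Let $0<s<n$. If the
Riesz potential of a positive measure with compact support in $\R^n$ is finite
and continuous on that support, then it is continuous on $\R^n$.
\item[(B)] \emph{Differentiation of measures} \cite[Chapter 2]{M}. For a signed
measure $\lambda$ on $\R^d$, the limit
$D\lambda(x)=\lim_{t\downarrow0}\lambda(B(x,t))/|B(x,t)|$ equals the density of the
absolutely continuous part of $\lambda$ at Lebesgue almost every $x$. It equals
$+\infty$ almost everywhere with respect to the singular part $\sigma$ of
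$\lambda^+$. (For this, differentiate $|\lambda-\sigma|+dx$ with respect to
$\sigma$.)
\item[(C)] \emph{Crossing of paths} \cite{Ma}. Two paths in a closed half-disk
must meet if their four endpoints lie on its boundary and alternate along it.
\end{itemize}

Let $\HH=\R^d\times[0,\infty)$, and identify $x\in\R^d$ with $(x,0)$. The potential
of a signed measure $\lambda$ on $\cB$ extends to $\HH$ by
$$
U^\lambda(x,z)=\int\frac{d\lambda(y)}{(|x-y|^2+z^2)^{s/2}} .
$$
This function tends to $0$ at infinity, and differentiation shows that
$$
LU^\lambda=0\ \text{ for }z>0,\qquad\text{where}\quad
L=\Delta_x+\partial_z^2+\frac{1-\alpha}{z}\,\partial_z .
$$
Let $\CC$ be the vector space spanned by the positive measures on $\cB$ whose
potentials are finite and continuous on $\HH$. By (A) with $n=d+1$, continuity on
the support is enough for this; in particular $\om\in\CC$.

The function $\psi(t)=t^{-s}-(1+t^2)^{-s/2}$ is positive and decreasing, and
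$\kappa=\int_{\R^d}\psi(|y|)\,dy$ is finite because $d-2<s<d$. For $\lambda\in\CC$ and
$z>0$ we set
\begin{equation}\label{Dz}
D_z\lambda(x)=\frac{U^\lambda(x,0)-U^\lambda(x,z)}{\kappa z^\alpha}
=\frac1{\kappa z^{d}}\int\psi\Big(\frac{|x-y|}{z}\Big)\,d\lambda(y).
\end{equation}
The following lemma is well known, and we include its short proof.

\begin{lemma}\label{ext}
Let $\lambda\in\CC$ and $x\in\R^d$.\\
(i) If $D\lambda(x)$ exists in $(-\infty,+\infty]$, then
$D_z\lambda(x)\to D\lambda(x)$ as $z\downarrow0$.\\
(ii) There is a constant $b>0$ such that
$p_z(y)=b\,z^\alpha(|y|^2+z^2)^{-(d+\alpha)/2}$ satisfies
\begin{equation}\label{poisson}
\int_{\R^d}\frac{p_z(y)\,dy}{|x-y|^s}=\frac1{(|x|^2+z^2)^{s/2}},\qquad
U^\lambda(x,z)=\int_{\R^d}p_z(x-y)\,U^\lambda(y)\,dy .
\end{equation}
\end{lemma}
\begin{proof}
(i) By Fubini's theorem, $D_z\lambda(x)$ is the mean of
$\lambda(B(x,zt))/|B(x,zt)|$ with respect to the probability measure
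$\kappa^{-1}|B(0,t)|\,|\psi'(t)|\,dt$ on $(0,\infty)$. Use dominated convergence if
$D\lambda(x)$ is finite, and Fatou's lemma if it is $+\infty$.

(ii) In stereographic coordinates on the unit sphere of $\R^{d+1}$, the chordal
distance is $2|x-y|(1+|x|^2)^{-1/2}(1+|y|^2)^{-1/2}$ and the area element is
$2^d(1+|y|^2)^{-d}dy$. So the first identity for $z=1$ just says that surface
measure has constant potential on the sphere. Scaling gives it for all $z$, and
Fubini's theorem gives the second identity.
\end{proof}

We also need the maximum principle in the following form.

\begin{lemma}\label{max}
Let $\lambda\in\CC$ and $\ell\in\R$. Every bounded connected component of the set
$\{U^\lambda>\ell\}\subset\HH$ meets $\supp\lambda^+$.
\end{lemma}
\begin{proof}
Such a component $\Omega$ is open in $\HH$, and $U^\lambda=\ell$ on
$\overline\Omega\setminus\Omega$. Hence, for small $\delta>0$, the function
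$V=U^\lambda+\delta(z^\alpha+|x|^2)$ attains its maximum over $\overline\Omega$ at a
point $(x_0,z_0)\in\Omega$. Since $LV=2d\delta>0$ for $z>0$, we must have $z_0=0$.
For small $z$, the inequality $V(x_0,z)\leq V(x_0,0)$ and \eqref{Dz} give
$$
D_z\lambda^+(x_0)\geq D_z\lambda(x_0)\geq\delta/\kappa .
$$
But $D_z\lambda^+\to0$ outside $\supp\lambda^+$, because $\psi(t)=O(t^{-s-2})$ and
$s+2>d$. Thus $x_0\in\supp\lambda^+$.
\end{proof}

\section{Proof of the shell theorem for $d\geq1$}\label{shell}
In this section $\mu=\om_Q$, and the field satisfies the hypothesis of
\cite[Theorem 6.9]{DOSW2}, stated in any dimension:
\begin{itemize}
\item[(H)] The signed equilibrium measure $\eta=\eta_{Q,\cB}$ exists, and
$d\eta=g(|x|)\,d\om$ with $g$ continuous and nondecreasing on $[0,1)$.
\end{itemize}
The function $g$ may be unbounded. We begin by rewriting Frostman's inequalities.

\begin{lemma}\label{gap}
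The measure $\mu$ is radial. There is a constant $c$ such that
$\nu=\mu-\eta+c\,\om$ belongs to $\CC$, and its potential $u=U^\nu$ satisfies
$$
u\geq0\ \text{ on }\HH,\qquad u=0\ \text{ on }S_Q .
$$
\end{lemma}
\begin{proof}
Let $C$ be the constant for which $Q=C-U^\eta$ q.e.\ on $\cB$. We first check that
$U^\eta$ is continuous on $\cB$. Let $\sigma_\rho$ be the restriction of $\om$ to
$\{|y|>\rho\}$. On $\cB$ we have $U^{\sigma_\rho}=W-U^{\om-\sigma_\rho}$, so this
function is both lower and upper semicontinuous. It is nondecreasing in $r$: for
$r<\rho$ because it is radial and subharmonic, and for $r>\rho$ because $|x-y|$
increases along rays when $|y|\leq\rho<|x|$. Now
$$
U^\eta(r)=g(0)W+\int_{[0,1)}U^{\sigma_\rho}(r)\,dg(\rho),\qquad0\leq r\leq1 .
$$
Since $Q$ is bounded below, monotone convergence as $r\uparrow1$ shows that
$U^\eta(1)<\infty$. Continuity then follows by dominated convergence.

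Measures of finite energy do not charge sets of capacity zero, so we may assume
that $Q=C-U^\eta$ everywhere on $\cB$. Then $Q$ is radial and continuous, and
$\mu$ is radial by uniqueness. The first inequality in \eqref{frost} now holds at
every $x\in\cB$. Indeed, it holds almost everywhere, and if $U^\mu(x)<\infty$, the
mean of $U^\mu$ over $\B\cap B(x,t)$ tends to $U^\mu(x)$ as $t\downarrow0$. This is
dominated convergence, the mean of $|\cdot-y|^{-s}$ over that set being at most a
constant times $|x-y|^{-s}$.

Thus $U^\mu=F_Q-Q$ on $S_Q$. By (A), the positive measures $\mu$ and
$\eta-g(0)\om$ belong to $\CC$, and so does $\nu$. With $c=(C-F_Q)/W$ we have
$u=U^\mu+Q-F_Q$ on $\cB$, which is nonnegative and vanishes on $S_Q$. Finally, for
each $\ell>0$ the set $\{-u>\ell\}$ is bounded and misses $\cB$, so it is empty by
Lemma \ref{max}.
\end{proof}

Let $Z=\{x\in\B:u(x)=0\}$. For $x\in Z$, define the radial functions
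\begin{equation}\label{theta}
\theta(x)=\frac{b}{\kappa\,\om'(x)}\int_{\R^d}\frac{u(y)\,dy}{|x-y|^{d+\alpha}}\geq0,
\qquad f=g-c-\theta .
\end{equation}

\begin{lemma}\label{dens}
At every point of $Z$, as $z\downarrow0$,
\begin{equation}\label{limits}
D_z\nu\to-\theta\,\om',\qquad D_z\mu\to f\,\om' .
\end{equation}
In particular, $f\geq0$ and $\theta$ is finite. Moreover,
$d\mu=f\,\mathbf 1_Z\,d\om$.
\end{lemma}
\begin{proof}
At any zero $x\in\cB$ of $u$, formulas \eqref{Dz} and \eqref{poisson} give
$$
D_z\nu(x)=-\frac b\kappa\int_{\R^d}\frac{u(y)\,dy}{(|x-y|^2+z^2)^{(d+\alpha)/2}}\leq0 .
$$
Monotone convergence yields the first limit. The second follows from Lemma
\ref{ext}(i), since $\mu-\nu=(g-c)\om$ has a continuous density in $\B$.

By the same inequality and Lemma \ref{ext}(i), $D\nu$ is nowhere $+\infty$ on
$S_Q$. The singular part of $\nu^+$ is that of $\mu$, so it is zero by (B). Hence
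$\mu$ is absolutely continuous and is carried by $S_Q\cap\B\subset Z$. By (B) and
\eqref{limits}, its density is $f\om'$ almost everywhere on $Z$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{cross}
Let $0<r_1<r_2<1$, with $u(r_1)=0$ and $f(r_1)>0$. Then $u(r_2)=0$ and
$\theta(r_2)\leq\theta(r_1)$.
\end{proposition}
\begin{proof}
Suppose not. Since $f(r_1)>0$, we can choose $\tau$ with
$$
0\leq\theta(r_1)<\tau<g(r_1)-c,\qquad\text{and also}\quad\tau<\theta(r_2)\
\text{ if }u(r_2)=0 .
$$
Put
$$
\lambda=\nu+\tau\om=\mu-(g-c-\tau)\,\om,\qquad w=U^\lambda-\tau W .
$$
The function $w$ depends only on $(r,z)=(|x|,z)$. It equals $u$ on $\cB$ and tends
to $-\tau W<0$ at infinity. Since $g>c+\tau$ on $[r_1,1)$,
\begin{equation}\label{supp}
\supp\lambda^+\subset S_Q\cup\{|x|\leq r_1\}.
\end{equation}
For $x\in Z$, \eqref{limits} gives
$w(x,z)/(\kappa z^\alpha)=-D_z\lambda(x)\to(\theta(x)-\tau)\,\om'(x)$. Hence there is
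an $\varepsilon>0$ such that
$$
w(r_1,z)<0<w(r_2,z),\qquad0<z\leq\varepsilon .
$$
(If $u(r_2)>0$, the second inequality holds by continuity.)

Fix a unit vector $e\in\R^d$. The component of $\{w>0\}$ containing
$(r_2e,\varepsilon)$ is bounded, so by Lemma \ref{max} it contains a point
$x_0\in\supp\lambda^+$. As $u(x_0)>0$, while $u$ vanishes on $S_Q$ and on
$\{|x|=r_1\}$, it follows from \eqref{supp} that $r_0:=|x_0|<r_1$. The component of
$\{w<0\}$ containing $(r_1e,\varepsilon)$ misses $\cB$, so it is unbounded, by
Lemma \ref{max} applied to $-\lambda$.

Both components are open in $\HH$, hence path connected. Map them to the
$(r,z)$-plane, and add the vertical segments below $(r_2,\varepsilon)$ and
$(r_1,\varepsilon)$. In a large half-disk $\{r^2+z^2\leq R^2,\ z\geq0\}$ we obtain
\begin{itemize}
\item a path from $(r_0,0)$ to $(r_2,0)$, on which $w>0$ except possibly at
$(r_2,0)$;
\item a path from $(r_1,0)$ to the semicircle, on which $w<0$ except at
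$(r_1,0)$.
\end{itemize}
These paths are disjoint. Since $r_0<r_1<r_2$, this contradicts (C).
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $d\geq1$ and $\max(0,d-2)<s<d$, and assume {\rm(H)}. There is an
$r^*\in[0,1)$ with the following properties.\\
(i) $S_Q=K_{r^*}$ and $\om_Q=\eta_{Q,K_{r^*}}$. If $g(0)<0$, then $r^*>0$.\\
(ii) On $K_{r^*}$ we have $d\om_Q=f(|x|)\,d\om$, where $f$ is positive on
$(r^*,1)$, and $f-g$ is nondecreasing and bounded above. The density $\om_Q'$ is a
continuous, strictly increasing function of $r\in[r^*,1)$, and
$\om_Q'(r)\geq M(1-r)^{-\alpha/2}$ near $r=1$, for some $M>0$.\\
(iii) If $r^*>0$, then $\om_Q'(r^*)=0$.
\end{theorem}

\begin{remark}
For $d=1$ this contains \cite[Theorem 6.9]{DOSW2}. There, (iii) is proved under
the further assumption that $Q$ and $\eta'$ are of class $C^1$, which we do not
need. The condition $r^*>0$ is implicit there, and it cannot be omitted, as the
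field $Q=0$ shows.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $r^*=\min\{|x|:x\in S_Q\}$. By Lemma \ref{dens}, $r^*<1$, and there are
radii $r_1>r^*$, arbitrarily close to $r^*$, with $u(r_1)=0$ and $f(r_1)>0$.
Since $f=g-c-\theta$ and $g$ is nondecreasing, Proposition \ref{cross} shows that
$u=0$ and $f>0$ on all of $(r^*,1)$. Hence $S_Q=K_{r^*}$. As $U^\mu+Q=F_Q$ there,
$\mu=\eta_{Q,K_{r^*}}$. If $r^*=0$, this means that $\mu=\eta$, so $g(0)\geq0$.

(ii) Proposition \ref{cross} now applies to every pair of radii in $(r^*,1)$, so
$f-g=-c-\theta$ is nondecreasing there. It is at most $-c$. Since $u$ is bounded
and vanishes on $K_{r^*}$, formula \eqref{theta} shows that $f$ is continuous on
$(r^*,1)$. Being positive and nondecreasing, $f$ has a finite limit $f_*\geq0$ as
$r\downarrow r^*$. The claims about $\om_Q'=f\om'$ follow from \eqref{omega}.

(iii) Let $|x|=r^*>0$, so that $x\in Z$, and let $f(r^*)$ be given by
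\eqref{theta}. Asymptotically, half of a small ball centered at $x$ lies in
$K_{r^*}$, so $D\mu(x)=\frac12f_*\,\om'(x)$. By Lemma \ref{ext}(i) and
\eqref{limits}, $f(r^*)=\frac12f_*$. On the other hand, Fatou's lemma gives
$\theta(r^*)\leq\lim_{r\downarrow r^*}\theta(r)$, that is, $f(r^*)\geq f_*$. Hence
$f_*=0$.
\end{proof}

\section{The case of a repulsive point charge}\label{charge}
Let $Q$ be given by \eqref{point} with $h>0$. We only have to verify (H). By
\eqref{poisson}, $Q=\gamma U^{p}$, where $p=p_h$ is a radially decreasing density
on $\R^d$. Put $\beta=\alpha/2$ and $|\mathbb S|=2\pi^{d/2}/\Gamma(d/2)$. By a
formula of M.~Riesz \cite[pp.~121--122]{L}, for $|y|>1$ the density
$$
P(y,x)=\frac{2\sin\pi\beta}{\pi|\mathbb S|}
\left(\frac{|y|^2-1}{1-|x|^2}\right)^{\beta}\frac1{|x-y|^d},\qquad x\in\B,
$$
has the same potential on $\cB$ as the unit mass at $y$. Therefore
$$
\widehat p(x)=p(x)+\int_{|y|>1}p(y)P(y,x)\,dy,\qquad x\in\B,
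$$
satisfies $Q=\gamma U^{\widehat p}$ on $\cB$. The next lemma is equivalent to
\cite[Lemma 3.3]{DOSW2}; we give a proof without differentiation.

\begin{lemma}\label{mono}
The function $k=\widehat p/\om'$ is continuous and strictly decreasing on
$[0,1)$.
\end{lemma}
\begin{proof}
The mean of $|x-y|^{-d}$ over the sphere $|y|=\rho>|x|=r$ is
$\rho^{2-d}/(\rho^2-r^2)$, by the normalization of the classical Poisson kernel.
Put $a=1-r^2$ and $v=\rho^2-1$. Since
$\int_0^\infty v^{\beta-1}(a+v)^{-1}dv=\pi a^{\beta-1}/\sin\pi\beta$, we find
$$
c_1k(r)=a^\beta\,\widehat p(r)=\frac{\sin\pi\beta}{\pi}\int_0^\infty
\frac{a\,p(r)+v\,p(\sqrt{1+v})}{a+v}\;v^{\beta-1}\,dv .
$$
The fraction is a weighted mean of $p(r)$ and the smaller number $p(\sqrt{1+v})$.
As $r$ increases, both $p(r)$ and its weight decrease, so $k$ decreases strictly.
The integral is finite at $r=0$, and dominated convergence gives continuity.
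\end{proof}

Let $m=\int k\,d\om$, so that $m<k(0)$, and set
$$
g=1+\gamma(m-k),\qquad\gamma_+=\frac1{k(0)-m}.
$$
The function $g$ is bounded, continuous and strictly increasing. The measure
$\eta=g\,\om$ has mass $1$, and $U^\eta+Q=(1+\gamma m)W$ on $\cB$. Thus (H) holds,
and we obtain the shell conjecture.

\begin{corollary}\label{cor}
Let $d\geq1$, $\max(0,d-2)<s<d$, and let $Q$ be given by \eqref{point} with
$h>0$.\\
(i) If $0<\gamma\leq\gamma_+$, then $\om_Q=\eta$ and $S_Q=\cB$.\\
(ii) If $\gamma>\gamma_+$, then $S_Q=K_{r^*}$ for some $0<r^*<1$. The density
$\om_Q'$ is continuous and strictly increasing on $[r^*,1)$, it vanishes at $r^*$,
and $(1-r)^{\alpha/2}\om_Q'(r)$ has a finite positive limit as $r\uparrow1$.
\end{corollary}
\begin{proof}
In case (i), $g>0$ on $(0,1)$, so $\eta$ is a probability measure with support
$\cB$ that satisfies \eqref{frost}. In case (ii), $g(0)<0$ and Theorem \ref{main}
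applies. The function $f$ is positive, nondecreasing and bounded, so it has a
finite positive limit at $1$.
\end{proof}

\begin{remark}
For $h=0$, conclusion (ii) holds for every $\gamma>0$. Here $0\notin S_Q$ by
\eqref{frost}. In Section \ref{shell}, take $\nu=\mu+\gamma\delta_0-(F_Q/W)\om$,
and replace $g-c$ by the constant $F_Q/W$. The only new feature is the integrable
pole of $u$ at the origin. It does not affect Lemma \ref{max}, since the
components considered either contain the origin, which then lies in
$\supp\lambda^+$, or stay away from it.
\end{remark}

\section{The logarithmic case on a segment}\label{log}
Theorem \ref{main} also holds for $d=1$ and the kernel $-\log|x-y|$, with
$\alpha=1$. This case goes back to \cite{KD}, and it is noted in
\cite[Section 6]{DOSW2}. Our proof needs only the following changes.

The extension $U^\lambda(x,z)$ is now the logarithmic potential in the plane, for
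which (A) is classical \cite[Section II.3]{ST}. We have $L=\Delta$ and
$\psi(t)=\frac12\log(1+t^{-2})$, and $p_z$ is the Poisson kernel of the half-plane,
which has mass $1$. The kernel is bounded below on the segment, which suffices
for the convergence theorems in Lemma \ref{gap}. In that lemma, take $c=0$ and
$u=U^{\mu-\eta}+C-F_Q$. This function is bounded and continuous in the plane,
harmonic off $[-1,1]$ and nonnegative on $[-1,1]$, hence nonnegative everywhere.
In Proposition \ref{cross}, take $w=u+\tau(U^\om-W)$. It differs from $U^\lambda$
by a constant and tends to $-\infty$ at infinity. The rest is unchanged.

\end{document}
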